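\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\Q{\mathcal Q}
\def\PP{\mathfrak P}
\def\eps{\varepsilon}
\def\htop{h_{\mathsf{top}}}
\def\hsex{h_{\mathsf{sex}}}
\def\hemb{h_{\mathsf{emb}}}
\def\Per{\mathsf{Per}}
\def\Xap{X_{\mathsf{ap}}}

\begin{document}

\title[Uniform generators in arbitrary dynamical systems]{Uniform generators and symbolic extensions with an embedding in arbitrary dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burguet and Downarowicz characterized the entropy functions of symbolic extensions with an embedding for zero-dimensional systems, and hence for systems with the small boundary property. We prove their characterization for every homeomorphism of a compact metric space, with an embedding which is Borel. In particular, a system has a Borel uniform generator if and only if it has a symbolic extension and the numbers of its periodic points grow at most exponentially. We also treat free actions of all countable amenable groups: such an action has a Borel uniform generator with at most $\ell$ atoms if and only if $\log\ell$ exceeds its symbolic extension entropy. The main new tool is that every action of a countable amenable group has a principal zero-dimensional extension with a Borel equivariant section. This extension is built from the ground states of a ferromagnetic Ising model whose external field is read along the orbits.
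\end{abstract}

\maketitle

\section{Introduction}

We begin with the central notion. For a single homeomorphism it was introduced by Burguet and Downarowicz \cite{BD19}.

\begin{defn}
Let a countable group $G$ act by homeomorphisms on a compact metric space $X$. A finite partition $\mathcal P$ of $X$ is a \emph{uniform generator} if the largest diameter of an atom of $\bigvee_{g\in F}g^{-1}\mathcal P$ tends to zero as the finite set $F$ increases to $G$.
\end{defn}

Let $\pi:Y\to X$ be an extension and $A\subset X$ an invariant set. An \emph{embedding of $A$} is an equivariant map $\psi:A\to Y$ with $\pi\circ\psi=\mathsf{Id}_A$. When $A=X$ we speak of an \emph{extension with an embedding}. We assume no measurability of generators or embeddings unless we say so. By \cite[Theorem 1.2]{BD19}, a uniform generator with at most $\ell$ atoms exists exactly when some symbolic extension over $\ell$ symbols has an embedding. In one direction, $Y$ is the closure of the set of $\mathcal P$-names. In the other, $\mathcal P$ is the $\psi$-preimage of the partition of $Y$ by the central symbol. This argument works for every countable group, and it matches Borel generators with Borel embeddings. One is thus led to ask which \emph{extension entropy functions}
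$$
h^\pi(\mu)=\sup\{h(\nu):\nu\in\M(Y),\ \pi\nu=\mu\},\qquad \mu\in\M(X),
$$
occur in symbolic extensions with an embedding. Here $\M(X)$ is the set of invariant probability measures and $h$ is the entropy function.

For $G=\Z$ and with no embedding required, the answer is due to Boyle and Downarowicz \cite{BD04}: the functions $h^\pi$ are the finite affine superenvelopes of the entropy structure. The main theorem of \cite{BD19} (Theorem 5.5 there) answers the question with an embedding, for systems which have an isomorphic zero-dimensional extension. Systems with the small boundary property are of this kind. The earlier paper \cite{Bu17} and the version for flows \cite{Bu19} rest on small boundaries as well. It was asked whether every aperiodic system has an isomorphic zero-dimensional extension (see \cite{DK}). An example of Dranishnikov and Levin \cite{DL} shows that this fails even for isometries; see Example \ref{exDL}. So the hypothesis is a real restriction, and our purpose is to remove it.

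Let $T$ be a homeomorphism of a compact metric space $(X,d)$. Write $\Xap$ for the set of aperiodic points and $\Per_n(X)$ for the set of points of least period $n$. For each $n$ select a finite invariant set $P_n\subset\Per_n(X)$, possibly empty, and put $P=\bigcup_nP_n$. For $x\in P_n$, $\delta>0$ and $\mu\in\M(X)$ let
\begin{gather*}
B_\delta(x)=\{x'\in P_n: d(T^ix,T^ix')\le\delta\text{ for all }i\},\\
\PP_\delta(x)=\tfrac1n\log\#B_\delta(x),\qquad
\PP_\delta(\mu)=\sum_{x\in P}\mu(\{x\})\PP_\delta(x).
\end{gather*}
Logarithms are to base 2. Define
$$
u_P=\lim_{\delta\searrow0}\widetilde{\PP}_\delta,
$$
where the tilde denotes the upper semicontinuous envelope on $\M(X)$. For zero-dimensional $X$ this is the function $u_1$ which \cite{BD19} derives from the period tail structure. Counting periodic points in dynamical balls follows \cite{Bu17,Bu20}.

\begin{thm}\label{main}
Let $T$ be any homeomorphism of a compact metric space $X$ and let $P$ be as above. For a function $E:\M(X)\to[0,\infty)$ the following are equivalent:
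\begin{enumerate}
\item $E=h^\pi$ for a symbolic extension with an embedding of $P$;
\item $E$ is an affine superenvelope of the entropy structure and $E\ge h+u_P$;
\item $E=h^\pi$ for a symbolic extension $\pi:Y\to X$ with a Borel embedding $\psi$ of $\Xap\cup P$, such that $\psi(P)$ is the set of all periodic points of $Y$.
\end{enumerate}
\end{thm}

Apart from dropping the hypothesis on $X$, the theorem adds two things to \cite{BD19}. The embedding is Borel, while there it is measurable only modulo sets which are null for all invariant measures. Also, the extension has no superfluous periodic points, which lets us compute the optimal cardinality of a uniform generator (Theorem \ref{card}). Taking $P=\emptyset$, we see that in every system the aperiodic points can be embedded at no cost in entropy. Taking all periodic points gives the following criterion.

\begin{cor}\label{exist}
A topological dynamical system $(X,T)$ has a uniform generator if and only if it has a symbolic extension and there is $C$ with $\#\Per_n(X)\le C^n$ for all $n$. In that case it has a Borel uniform generator.
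\end{cor}

The aperiodic case extends to all amenable groups. Let $\hsex(X)$ be the infimum of the topological entropies of the symbolic extensions of $X$, with $\hsex(X)=\infty$ if there are none.

\begin{thm}\label{amen}
Let a countably infinite amenable group act freely on a compact metric space $X$. For every symbolic extension $\pi$ of $X$ there is a symbolic extension $\pi'$ with a Borel embedding such that $h^{\pi'}=h^\pi$. A Borel uniform generator with at most $\ell$ atoms exists if and only if $\log\ell>\hsex(X)$.
\end{thm}

Symbolic extensions of amenable group actions, without embeddings, are studied in \cite{DZ23}. For groups other than $\Z$, Theorem \ref{amen} uses the recent comparison theorem of Glasner and Liu \cite{GL}, and its last sentence uses an embedding theorem of Bland \cite{Bl}. Theorem \ref{main} needs neither. Both theorems depend on the following substitute for an isomorphic zero-dimensional extension.

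\begin{thm}\label{zero}
Every action of a countably infinite amenable group on a compact metric space has a principal zero-dimensional extension with a Borel embedding.
\end{thm}

Neither freeness nor finite entropy is assumed here. Principal zero-dimensional extensions were constructed by Downarowicz and Huczek \cite{DH12} for $\Z$ and by Huczek \cite{Hu} for amenable groups. Theirs are faithful, that is, every invariant measure has a single lift. A faithful extension with a Borel embedding is isomorphic, so in general one cannot have both properties. Our construction is different, and short.

Theorem \ref{zero} is proved in Section \ref{seczero}. Section \ref{secfree} constructs the symbolic code and proves Theorem \ref{amen}. Section \ref{secper} deals with periodic points and proves Theorem \ref{main}. These sections reuse ideas from \cite{BD04,BD19}, which we point out as they occur, but they do not rely on the zero-dimensional case of Theorem \ref{main}.

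\section{Preliminaries}

Throughout, $G$ is a countably infinite amenable group with unit $e$. A \emph{system} is a compact metric space on which $G$ acts by homeomorphisms. A finite set $S\subset G$ is \emph{$(K,\delta)$-invariant} if $Ks\subset S$ for all but fewer than $\delta\#S$ elements $s\in S$. ``Sufficiently invariant'' means $(K,\delta)$-invariant for a suitable finite $K$ and $\delta>0$. In every $\Z$-system the generator is denoted by $T$.

\subsection{Symbolic extensions}
The group acts on $\Lambda^G$ by $(gy)_h=y_{hg}$, and $y_S$ denotes the restriction of $y$ to $S$. A \emph{symbolic extension} of $X$ is a continuous equivariant surjection onto $X$ from a subshift over a finite alphabet. Superenvelopes enter only through the theorem of Boyle and Downarowicz (\cite{BD04}, see also \cite[Chapter 9]{Do11}): for $G=\Z$, a function is a finite affine superenvelope of the entropy structure if and only if it equals $h^\pi$ for some symbolic extension $\pi$.

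Let $E=h^\pi$ for a symbolic extension $\pi:Y\to X$. A continuous equivariant map $\tau:V\to X$, not necessarily onto, will be called \emph{$E$-bounded} if $h(\nu)\le E(\tau\nu)$ for all $\nu\in\M(V)$. Entropy is affine, so $E$ is concave, and we obtain the following.

\begin{fact}\label{union}
The disjoint union of $Y$ and of finitely many subshifts equipped with $E$-bounded maps to $X$ is a symbolic extension of $X$ whose extension entropy function is $E$.
\end{fact}

\subsection{Conditional entropy and principal maps}
Let $B$ be a system, $\Lambda$ a finite set and $\nu\in\M(\Lambda^G\times B)$. Write $y$ for the first coordinate. Along any F\o lner sequence $(F_n)$,
$$
h_\nu(y|B)=\lim_n\frac{H_\nu(y_{F_n}|B)}{\#F_n}=\inf_{F}\frac{H_\nu(y_F|B)}{\#F}.
$$
We use the following standard facts (see \cite{Do11,DZ23,WZ92}).
\begin{itemize}
\item $h(\nu)=h(\nu_B)+h_\nu(y|B)$, where $\nu_B$ is the marginal on $B$.
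\item $H_\nu(y_F|B)$, and hence $h_\nu(y|B)$, is upper semicontinuous in $\nu$.
\item For $G=\Z$, the sequence $\frac1mH_\nu(y_{[0,m)}|B)$ is nonincreasing.
\end{itemize}

A continuous equivariant map $\rho:X'\to X$ is \emph{principal} if every $\lambda\in\M(X')$ has conditional entropy zero over $X$. We do not require $\rho$ to be onto unless we call it an extension. Principal maps preserve the entropy of measures and are closed under composition. Maps with countable fibers are principal. If $X'\subset X\times\prod_j\Lambda_j^G$, with coordinates $(x,(z^j)_j)$, then the projection to $X$ is principal as soon as $h_\lambda(z^j|X)=0$ for all $j$ and all $\lambda\in\M(X')$.

\subsection{Zero-dimensional systems, markers and tilings}
A zero-dimensional system can be represented as a closed invariant subset of $\prod_{k\ge0}\Lambda_k^G$ with finite $\Lambda_k$. The coordinates $\xi^0,\xi^1,\dots$ of a point $\xi$ are its \emph{rows}, and $\xi^{\le k}=(\xi^0,\dots,\xi^k)$.

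\begin{fact}\label{greedy}
Let $X$ be zero-dimensional and let $K\subset G$ be a finite symmetric set, no element of which has a fixed point in $X$. Join $x$ to $gx$ for $g\in K$. The resulting graph has a continuous proper coloring with $\#K+1$ colors, and every clopen set has a maximal independent subset which is clopen.
\end{fact}

To see this, partition $X$ into finitely many independent clopen sets and treat them greedily, one after another. We also need Krieger's marker lemma \cite[Lemma 2.2]{Bo83} in the following form.

\begin{fact}\label{krieger}
In a subshift over $\Z$, for every $r\ge2$ there is a clopen set which is visited by every aperiodic orbit, and to which no orbit returns in fewer than $r$ steps.
\end{fact}

A \emph{clopen tiling} of a zero-dimensional system $Z$ assigns to each $z\in Z$ a partition $\Q(z)$ of $G$ into finite \emph{tiles}, each with a distinguished element called its \emph{center}. We require that $\Q(gz)=\Q(z)g^{-1}$, centers included, and that the tile containing $e$ and its center be locally constant functions of $z$. Under an invariant measure, the position of $e$ within its tile is uniformly distributed.

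\begin{fact}\label{tilings}
Every free zero-dimensional system has clopen tilings whose tiles are as invariant as we wish. A zero-dimensional $\Z$-system with no points of period less than $N$ has a clopen tiling by intervals of lengths between $N$ and $2N-1$.
\end{fact}

The second statement follows from Fact \ref{greedy}. The first says that free zero-dimensional actions are almost finite in the sense of \cite{Ke20}. It is proved in \cite{GL}, by combining the comparison theorem of that paper with \cite{KS20}.

Tilings can be made nested in the usual way. Given clopen tilings $\Q$ and $\Q'$, replace each tile of $\Q'$ by the union of the $\Q$-tiles whose centers it contains. As the new center take the first of these centers, in a fixed enumeration of $G$ translated to the old center. The result is a clopen tiling coarser than $\Q$. Its tiles are as invariant as we wish, provided those of $\Q'$ are sufficiently invariant.

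\section{Principal zero-dimensional extensions with an embedding}\label{seczero}

The task is to separate two closed sets by a Borel set whose names stay few even after taking the closure. We do this by minimizing an energy. Two classical principles are involved: minimizers of a submodular function form a lattice \cite{To78}, and minimizers of a ferromagnetic energy can hardly cross, as in Aubry--Mather theory \cite{AL83}. We let all pairs of sites interact, which forces the minimizers over a typical point to be totally ordered.

\begin{prop}\label{ising}
Let $A,B$ be disjoint closed subsets of a system $X$. There is a closed invariant set $\Omega\subset X\times\{0,1\}^G$ with the following properties.
\begin{enumerate}
\item If $(x,z)\in\Omega$, then $z_e=1$ when $x\in A$, and $z_e=0$ when $x\in B$.
\item Every fiber $\Omega_x$ has a greatest element $z^+(x)$ in the coordinatewise order. The map $z^+$ is Borel and equivariant.
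\item $h_\nu(z|X)=0$ for every $\nu\in\M(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a continuous $f:X\to\mathbb R$ equal to $2$ on $A$ and to $-2$ on $B$. Choose numbers $J(t)=J(t^{-1})>0$, for $t\in G\setminus\{e\}$, with sum $1$. For a finite set $I\subset G$ let
$$
\Phi_I(x,z)=\sum_{\{g,h\}\cap I\ne\emptyset}J(gh^{-1})\,|z_g-z_h|-\sum_{g\in I}f(gx)z_g ,
$$
where the first sum is over unordered pairs of distinct elements. Say that $z$ is \emph{$I$-minimal} over $x$ if $\Phi_I(x,z)\le\Phi_I(x,z')$ for all $z'$ which agree with $z$ outside $I$. If $I\subset I'$, then $\Phi_{I'}-\Phi_I$ does not depend on $z_I$, so $I'$-minimality implies $I$-minimality. Let $\Omega$ consist of the pairs $(x,z)$ such that $z$ is $I$-minimal over $x$ for every finite $I$. The functions $\Phi_I$ are continuous and $\Phi_I(tx,tz)=\Phi_{It}(x,z)$, so $\Omega$ is closed and invariant. Changing $z_e$ alters the first sum by at most $1$, which gives (1).

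For $z,z'\in\{0,1\}^G$, let $\chi_{g,h}=1$ if $z_g>z'_g$ and $z_h<z'_h$, and let $\chi_{g,h}=0$ otherwise. Checking cases gives
\begin{multline}\label{cross}
|(z\vee z')_g-(z\vee z')_h|+|(z\wedge z')_g-(z\wedge z')_h|\\
=|z_g-z_h|+|z'_g-z'_h|-2(\chi_{g,h}+\chi_{h,g}).
\end{multline}
The second sum in $\Phi_I$ is linear in $z$. Hence, omitting $x$,
\begin{equation}\label{submod}
\Phi_I(z\vee z')+\Phi_I(z\wedge z')\le\Phi_I(z)+\Phi_I(z').
\end{equation}

We prove (2). Fix $x$. By \eqref{submod}, the $I$-minimal configurations which equal $1$ outside $I$ are closed under $\vee$. Let $z^I$ be the greatest of them. We claim that $z\le z^I$ for every $I$-minimal $z$. Indeed, $z\wedge z^I$ agrees with $z$ outside $I$, so $\Phi_I(z\wedge z^I)\ge\Phi_I(z)$. Then \eqref{submod} gives $\Phi_I(z\vee z^I)\le\Phi_I(z^I)$. Thus $z\vee z^I$ is $I$-minimal and equals $1$ outside $I$, and so $z\vee z^I\le z^I$.

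By the claim, $z^I$ decreases as $I$ increases to $G$. The limit $z^+(x)$ belongs to $\Omega_x$ and dominates all its elements. Being the greatest element, it depends on $x$ equivariantly. The set $\{x:z^+(x)_e=1\}$ is the projection of a compact subset of $\Omega$, so it is closed. Hence $z^+$ is Borel.

We prove (3). Let $z,z'\in\Omega_x$ and let $I$ be finite. Replace $z$ by $z\vee z'$ on $I$, and $z'$ by $z\wedge z'$ on $I$, leaving both unchanged outside $I$. The sum of the two energies cannot decrease. The terms with $f$ cancel, the pairs inside $I$ are governed by \eqref{cross}, and a pair $\{g,h\}$ with exactly one element in $I$ adds at most $2J(gh^{-1})$. Therefore
\begin{equation}\label{few}
\sum_{g,h\in I,\ g\ne h}J(gh^{-1})\chi_{g,h}\le\sum_{t\ne e}J(t)\,\#(tI\setminus I).
\end{equation}
Along a F\o lner sequence the right side is $o(\#I)$, by dominated convergence.

Now disintegrate $\nu\in\M(\Omega)$ over its marginal $\mu$ on $X$, with conditional measures $\nu_x$ on $\Omega_x$. The measure $\kappa=\int\delta_x\times\nu_x\times\nu_x\,d\mu(x)$ on triples $(x,z,z')$ is invariant. Integrating \eqref{few}, we get for each $t\ne e$
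$$
J(t)\,\#(I\cap t^{-1}I)\int\chi_{t,e}\,d\kappa=o(\#I).
$$
Since $J(t)>0$, the integral vanishes. By invariance all $\chi_{g,h}$ vanish $\kappa$-almost everywhere, which means that $z$ and $z'$ are almost surely comparable. Consequently, for $\mu$-almost every $x$, the words in $\{0,1\}^F$ of positive $\nu_x$-measure form a chain, and there are at most $\#F+1$ of them. Hence $H_\nu(z_F|X)\le\log(\#F+1)$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Choose pairs $(A_j,B_j)$, $j\ge0$, of disjoint closed sets such that any two distinct points $x,x'$ satisfy $x\in A_j$, $x'\in B_j$ for some $j$. Let $\Omega_j$ be the sets given by Proposition \ref{ising}, and put
$$
X'=\{(x,(z^j)_{j\ge0}):(x,z^j)\in\Omega_j\text{ for all }j\}.
$$
By (1), the sequence $(z^j)_j$ determines $x$, so $X'$ is zero-dimensional. By (2), the greatest elements of the fibers give a Borel embedding of $X$. By (3), the projection $X'\to X$ is principal.
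\end{proof}

\section{Symbolic extensions with an embedding of free actions}\label{secfree}

The goal of this section is the following proposition. It is proved in Subsection \ref{endfree}, together with Theorem \ref{amen}.

\begin{prop}\label{freeprop}
Let $\pi:Y\to X$ be a symbolic extension and $E=h^\pi$. Let $X_1$ be a free zero-dimensional system with a principal map to $X$. Then $X_1$ has a symbolic extension $V\to X_1$ with a Borel embedding, such that the composition $V\to X_1\to X$ is $E$-bounded.
\end{prop}

\subsection{Adding a free subshift}
The code will be organized along tilings, and a decoder must be able to read these from finitely many symbols per site. For this purpose we add a row which is free by itself. The construction is in the spirit of \cite{GJS,ST16}. What we need in addition is that it be principal.

\begin{lem}\label{freerow}
Let $X$ be a free zero-dimensional system and $\Gamma=\{0,1,2\}^2$. There is a closed invariant set $X'\subset X\times\Gamma^G$ such that $X'\to X$ is a principal extension with a Borel embedding, and the projection of $X'$ to $\Gamma^G$ is a free subshift.
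\end{lem}

\begin{proof}
Enumerate $G\setminus\{e\}=\{g_1,g_2,\dots\}$. Give every point of $X$ two \emph{slots}, each to be filled with $0$, $1$ or $2$. After step $k$ we will have a clopen set $M_k$ meeting every orbit. Each $m\in M_k$ will \emph{own} a first and a second slot, located on its orbit. The owned slots will be distinct, and they will be exactly the slots not yet filled. Their locations relative to $m$, and all the symbols written, will be locally constant. We start with $M_0=X$, each point owning the two slots it carries.

\emph{Step $k$.} By compactness, $L_0M_{k-1}=X$ for some finite $L_0\ni e$. Put $c=\#L_0$ and choose $n\ge2c$ with $2^{n/c-1}\ge2c^3n^2+1$. Take an $n$-element set $S'\ni e$ and let
$$
S=L_0^{-1}S',\qquad L=L_0S^{-1}S .
$$
Then $\#L\le c^3n^2$. For each $x$ and each $s\in S'$, the set $L_0^{-1}sx$ meets $M_{k-1}$. By freeness, a given point lies in at most $c$ of these sets. So every set $Sx$ contains at least $n/c$ points of $M_{k-1}$.

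By Fact \ref{greedy} there is a clopen set $M_k\subset M_{k-1}$ which is maximal subject to the sets $Sm$, $m\in M_k$, being disjoint. Maximality gives $LM_k=X$. By the same fact there is a continuous coloring $\gamma_k$ of $X$ with $2\#L+1$ colors such that
\begin{equation}\label{color}
\gamma_k(l^{-1}g_kl\,x)\ne\gamma_k(x)\qquad(x\in X,\ l\in L).
\end{equation}
For $m\in M_k$, list $M_{k-1}\cap Sm$ as $m=m_0,m_1,\dots$, following a fixed ordering of $S$ which starts with $e$. Write $2$ in the first slot owned by $m_0$. Write $\gamma_k(m)$ in binary in the first slots owned by $m_1,m_2,\dots$; there is room by the choice of $n$. Let $m$ own, from now on, the second slots of $m_0$ and $m_1$. Fill all remaining slots owned by points of $M_{k-1}$ with $0$. This ends step $k$.

Put $0$ in the slots which are never filled. Let $\zeta(x)_g\in\Gamma$ be the contents of the two slots carried by $gx$. The map $\zeta$ is Borel and equivariant. Let $X'$ be the closure of its graph. If $(x,z)\in X'$, then $z$ agrees with $\zeta(x)$ in every slot filled at a finite step. Every $\mu\in\M(X)$ satisfies $\mu(M_k)\le\frac12\mu(M_{k-1})$, so almost all slots are filled at a finite step. Thus every invariant measure on $X'$ lives on the graph of $\zeta$, and $X'\to X$ is principal.

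By induction on $k$, if $(x,z)\in X'$, then $z$ determines the set $\{g:gx\in M_k\}$, the colors $\gamma_k(gx)$ on this set, and the locations of the slots owned by these points. Indeed, all this is read from the first slots of the points of $M_{k-1}$. Suppose that $g_kz=z$. Then also $(g_kx,z)\in X'$. Choose $l\in L$ with $m=l^{-1}x\in M_k$. Then $l^{-1}g_kx=l^{-1}g_kl\,m$ lies in $M_k$ and has the same color as $m$, contrary to \eqref{color}.
\end{proof}

\subsection{Counting preimage words}\label{setting}
The setting of this subsection and the next will also serve for periodic orbits. We fix a symbolic extension $\pi:Y\to X$ with $Y\subset\Lambda^G$, and put $E=h^\pi$. We also fix a principal map $\rho:X'\to X$, where $X'\subset\prod_{k\ge0}\Lambda_k^G$. The subshift $Z$ formed by the rows number $0$ is assumed to satisfy one of two conditions:
\begin{itemize}
\item[(F)] $Z$ is free;
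\item[(P)] $G=\Z$ and every set $\Per_n(Z)$ is finite and clopen in $Z$.
\end{itemize}
Let $W=\{(y,\xi)\in Y\times X':\pi y=\rho\xi\}$. A \emph{$k$-block} on a finite set $S\subset G$ is a pattern $R=\xi^{\le k}_S$ with $\xi\in X'$. A word $w\in\Lambda^S$ is \emph{compatible} with $R$ if $w=y_S$ and $R=\xi^{\le k}_S$ for some $(y,\xi)\in W$. Let $N(R)\ge1$ be the number of words compatible with $R$.

\begin{lem}\label{subexp}
Given $k$ and $\eps>0$, if $S$ is sufficiently invariant, then every $w\in\Lambda^S$ is compatible with at most $2^{\eps\#S}$ $k$-blocks.
\end{lem}

\begin{proof}
Otherwise there are a F\o lner sequence $(S_n)$ and words $w_n\in\Lambda^{S_n}$, each compatible with more than $2^{\eps\#S_n}$ $k$-blocks. For each of these blocks choose a point of $W$ witnessing the compatibility, and let $\sigma_n$ be the uniform measure on the chosen points. Along a subsequence, the measures $\nu_n=\frac1{\#S_n}\sum_{g\in S_n}g\sigma_n$ converge to some $\nu\in\M(W)$.

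Write $a=\xi^{\le k}$ and fix a finite set $K\ni e$. The sets $Kg$ contained in $S_n$ cover all but $o(\#S_n)$ elements of $S_n$ exactly $\#K$ times. On each of them, $y$ is $\sigma_n$-almost surely constant. Shearer's inequality and the concavity of conditional entropy in the measure give
\begin{align*}
\eps\#S_n\le H_{\sigma_n}(a_{S_n})
&\le\frac1{\#K}\sum_{g:\,Kg\subset S_n}H_{g\sigma_n}(a_K|y_K)+o(\#S_n)\\
&\le\frac{\#S_n}{\#K}H_{\nu_n}(a_K|y_K)+o(\#S_n).
\end{align*}
So $H_\nu(a_K|y_K)\ge\eps\#K$ for all such $K$, and $h_\nu(a|Y)\ge\eps$. But $X$ is a factor of $Y$ and $\rho$ is principal, so $h_\nu(a|Y)\le h_\nu(a|X)=0$, a contradiction.
\end{proof}

Put $\eps_k=2^{-k}$ and choose finite sets $K_k$ increasing to $G$. Let $\Q_0$ be the tiling by singletons, defined on $D_0=X'$. By Fact \ref{tilings} and Lemma \ref{subexp}, we can choose inductively nested clopen tilings $\Q_k$, $k\ge1$, depending only on row $0$ and defined on clopen invariant sets $D_k\subset D_{k-1}$, such that every tile $Q$ of $\Q_k$ satisfies:
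\begin{itemize}
\item[(T1)] $Q$ is $(K_k,\eps_k)$-invariant and $\eps_k\#Q\ge2$;
\item[(T2)] each word on $Q$ is compatible with at most $2^{\eps_k\#Q/2}$ $k$-blocks.
\end{itemize}
In case (F) we take $D_k=X'$. In case (P) we obtain $D_k$ by discarding the points whose row $0$ has period less than $N_k$, for a suitable sequence $N_k\to\infty$. Let $D_\infty=\bigcap_kD_k$. In case (P) this is the set of points with aperiodic row $0$.

For $\xi\in D_k$, let $Q_k(\xi)$ be the tile of $\Q_k$ containing $e$, and let $R_k(\xi)$ be the $k$-block of $\xi$ on it. For $\lambda\in\M(D_\infty)$, let $h_k(\lambda)$ be the entropy of the process $\xi^{\le k}$, and put
$$
\theta_k(\lambda)=\int\frac{\log N(R_k(\xi))}{\#Q_k(\xi)}\,d\lambda(\xi).
$$

\begin{lem}\label{theta}
If $\lambda\in\M(D_\infty)$ and $\mu=\rho\lambda$, then
$$
\theta_k(\lambda)\ge E(\mu)-h_k(\lambda)\quad\text{for all }k,
\qquad\text{and}\qquad
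\limsup_k\theta_k(\lambda)\le E(\mu)-h(\mu).
$$
\end{lem}

\begin{proof}
Join any lift $\nu\in\M(Y)$ of $\mu$ with $\lambda$, relatively independently over $\mu$. The joining lives on $W$. The rows $\xi^{\le k}$ determine the tiling, and on a tile carrying the block $R$ they leave at most $N(R)$ possibilities for $y$. So $h(\nu)\le h_k(\lambda)+\theta_k(\lambda)$, which proves the first inequality.

For the second, define $\nu_k\in\M(\Lambda^G\times X')$ as follows. Choose $\xi$ according to $\lambda$. Then, independently on each tile of $\Q_k$, choose a word uniformly among those compatible with the $k$-block of $\xi$ on that tile. We have $h_{\nu_k}(y|X')=\theta_k(\lambda)$. Let $\nu$ be a limit point of $(\nu_k)$ along a subsequence realizing $\limsup_k\theta_k(\lambda)$.

For a finite $K\subset G$ and $j\ge0$, the condition that $y_K$ be compatible with $\xi^{\le j}_K$ is clopen. If $k\ge j$, it holds $\nu_k$-almost surely on the event $K\subset Q_k(\xi)$. By (T1), the probability of this event tends to $1$. So $\nu$ satisfies all these conditions almost surely, that is, it lives on $W$. Its marginal on $Y$ is then a lift of $\mu$. By upper semicontinuity,
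$$
\limsup_k\theta_k(\lambda)\le h_\nu(y|X')\le h_\nu(y|X)\le E(\mu)-h(\mu).\qedhere
$$
\end{proof}

\subsection{The code}
We now store the rows of $\xi$ one after another by means of prefix codes. The device of fixed and free positions comes from \cite[Section 3]{BD19}, and inequality \eqref{kraft} below plays the role of the oracle inequality of \cite{BD04}. Here the lengths are computed directly from the given extension $Y$.

Let $b=\lceil\log\#\Lambda\rceil+1$. A \emph{cell} is an element of $G\times\{1,\dots,b\}$, so that a point $u\in(\{0,1\}^b)^G$ puts a bit in each cell. For a $k$-block $R$ on a tile $Q$ of $\Q_k$ let
$$
\ell_0(R)=b,\qquad \ell_k(R)=\lceil\log N(R)+\eps_k\#Q\rceil\quad(k\ge1).
$$
In all cases $\ell_k(R)\ge\log N(R)+\eps_k\#Q$.

\begin{lem}\label{code}
For each $k\ge0$ and $\xi\in D_k$ one can divide the cells into \emph{$k$-free} and \emph{$k$-fixed} ones, and prescribe a bit in each $k$-fixed cell, so that the following holds. We call $u$ \emph{$k$-correct} for $\xi$ if it carries the prescribed bits.
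\begin{enumerate}
\item The division and the bits depend only on $\xi^{\le k}$, continuously and equivariantly. For $k\ge1$, the $(k-1)$-fixed cells are $k$-fixed, with the same bits.
\item A tile of $\Q_k$ on which $\xi$ shows the $k$-block $R$ contains exactly $\ell_k(R)$ $k$-free cells.
\item Row $0$ of $\xi$ and any $k$-correct $u$ together determine $\xi^{\le k}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=0$ all cells are free. Let $k\ge1$. Consider a tile $Q$ of $\Q_k$, its partition into tiles $Q^1,\dots,Q^q$ of $\Q_{k-1}$, and $(k-1)$-blocks $R^i$ on $Q^i$. The number of $(k-1)$-free cells in $Q$ is $L=\sum_i\ell_{k-1}(R^i)$. Let $\mathcal R$ be the set of $k$-blocks on $Q$ which extend all the $R^i$.

A word compatible with some $R\in\mathcal R$ restricts on each $Q^i$ to a word compatible with $R^i$. Counting compatible pairs and using (T2), we obtain
$$
\sum_{R\in\mathcal R}N(R)\le2^{\eps_k\#Q/2}\prod_iN(R^i).
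$$
Since $\eps_k\#Q\ge2$ and $2\eps_k=\eps_{k-1}$, it follows that
\begin{equation}\label{kraft}
\sum_{R\in\mathcal R}2^{\ell_k(R)}\le2^{\eps_k\#Q+1}\sum_{R\in\mathcal R}N(R)\le2^{\eps_{k-1}\#Q}\prod_iN(R^i)\le2^L .
\end{equation}
By Kraft's theorem there is a binary prefix-free code on $\mathcal R$ in which the codeword of $R$ has length $L-\ell_k(R)$. Translate the data $(Q,(Q^i),(R^i))$ so that the center of $Q$ is $e$. There are finitely many such translated data, and we fix one code for each.

Order the cells of $Q$ using a fixed ordering of all cells, translated to the center of $Q$. Write the codeword of $R=\xi^{\le k}_Q$ in the first $L-\ell_k(R)$ of the $(k-1)$-free cells of $Q$, and declare the other $\ell_k(R)$ to be $k$-free. Then (1) and (2) hold. For (3), by induction we know $\xi^{\le k-1}$. So we know the tiles, their $(k-1)$-free cells, and the code used in each tile. As the code is prefix-free, $u$ determines the $k$-block on each tile.
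\end{proof}

Define the closed invariant set
$$
V_\infty=\{(\xi,u):\xi\in D_\infty,\ u\text{ is $k$-correct for $\xi$ for every }k\}.
$$

\begin{lem}\label{vinf}
The map $(\xi,u)\mapsto(\xi^0,u)$ is a conjugacy of $V_\infty$ onto a subshift. The extension $V_\infty\to D_\infty$ has a Borel embedding. The map $(\xi,u)\mapsto\rho\xi$ is $E$-bounded.
\end{lem}

\begin{proof}
The first map is injective by Lemma \ref{code}(3). To get an embedding, put $0$ in all cells which are $k$-free for every $k$. This rule is Borel and equivariant.

Let $\nu\in\M(V_\infty)$ project to $\lambda$ on $X'$ and to $\mu$ on $X$. Given $\xi$, only the $k$-free cells of $u$ can vary. By Lemma \ref{code}(2) and (T1), for $k\ge1$,
$$
h_\nu(u|X')\le\int\frac{\ell_k(R_k(\xi))}{\#Q_k(\xi)}\,d\lambda\le\theta_k(\lambda)+2\eps_k .
$$
Let $k\to\infty$ and apply Lemma \ref{theta}. Since $h(\lambda)=h(\mu)$, we get $h(\nu)=h(\lambda)+h_\nu(u|X')\le E(\mu)$.
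\end{proof}

\subsection{Conclusion for free actions}\label{endfree}

\begin{proof}[Proof of Proposition \ref{freeprop}]
Apply Lemma \ref{freerow} to $X_1$. Represent the resulting system $X'$ with the free subshift as row $0$, and let $\rho:X'\to X_1\to X$ be the composition. We are in case (F), so $D_\infty=X'$. By Lemma \ref{vinf}, $V=V_\infty$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amen}]
Let $X_1\to X$ be given by Theorem \ref{zero}. It is free because $X$ is. Take $V$ from Proposition \ref{freeprop} and compose the two Borel embeddings. By Fact \ref{union}, $Y\sqcup V$ is a symbolic extension with a Borel embedding and with extension entropy function $h^\pi$.

Suppose that $\log\ell>\hsex(X)$. By what we have just proved and the variational principle, there is a symbolic extension with a Borel embedding whose topological entropy is less than $\log\ell$. It is free, since it extends a free system. Bland's theorem \cite{Bl}, applied with a full shift as the target, says that if $G$ has the comparison property, then a free subshift of entropy less than $\log\ell$ is conjugate to a subshift over $\ell$ symbols. By \cite{GL}, every $G$ under consideration has this property. (For $G=\Z$ use \cite{Kr82}.) We obtain a Borel uniform generator with at most $\ell$ atoms.

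Conversely, a uniform generator with at most $\ell$ atoms gives a symbolic extension over $\ell$ symbols. This extension is free, so it is a proper subshift of the full shift, and its entropy is less than $\log\ell$.
\end{proof}

\section{Systems with periodic points}\label{secper}

In this section $G=\Z$, and the sets $P_n$ are fixed as in the Introduction. We first prove the lower bound in Theorem \ref{main}. Then we embed the aperiodic points and the selected periodic points into two separate subshifts.

\subsection{The lower bound}

\begin{lem}\label{lower}
If a symbolic extension $\pi:Y\to X$ has an embedding $\psi$ of $P$, then $h^\pi\ge h+u_P$.
\end{lem}

\begin{proof}
Fix $\mu\in\M(X)$. Choose $\delta_j\to0$ and $\mu_j\to\mu$ with $\liminf_j\PP_{\delta_j}(\mu_j)\ge u_P(\mu)$. Define $\lambda_j\in\M(Y\times X)$ with second marginal $\mu_j$ as follows. Given $x\in P$, let $y$ be uniformly distributed on $\psi(B_{\delta_j}(x))$. Given $x\notin P$, let $y$ have the conditional distribution coming from some invariant lift of $\mu_j$ to $Y$. Then $d(\pi y,x)\le\delta_j$ almost surely. So a limit point $\lambda$ of $(\lambda_j)$ lives on the graph of $\pi$, and its first marginal $\nu$ is a lift of $\mu$.

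The images under $\psi$ of distinct points of $P_n$ differ on $[0,n)$. Thus, given $x\in P_n$, the word $y_{[0,n)}$ has entropy $n\PP_{\delta_j}(x)$. Fix $m$. For each $n\ge m$, apply the monotonicity of normalized conditional entropies to the invariant part of $\lambda_j$ lying over $P_n$. This gives
$$
\tfrac1mH_{\lambda_j}(y_{[0,m)}|X)\ge\sum_{n\ge m}\sum_{x\in P_n}\mu_j(\{x\})\PP_{\delta_j}(x).
$$
For large $j$, the function $\PP_{\delta_j}$ vanishes on the finite set $\bigcup_{n<m}P_n$, so the right side equals $\PP_{\delta_j}(\mu_j)$. By upper semicontinuity, $\frac1mH_\lambda(y_{[0,m)}|X)\ge u_P(\mu)$. This holds for every $m$, so $h(\nu)=h(\mu)+h_\lambda(y|X)\ge h(\mu)+u_P(\mu)$.
\end{proof}

\subsection{The aperiodic points}
The next lemma is a version of \cite[Theorem 4.7]{BD19} in which the embedding is Borel and defined at every aperiodic point. As there, Krieger's markers have to be supplemented by periodic ones.

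\begin{lem}\label{aper}
Let $X$ be a zero-dimensional $\Z$-system with $\Xap\ne\emptyset$. There are an aperiodic zero-dimensional system $X'$ and a principal map $X'\to X$ with a Borel embedding of $\Xap$.
\end{lem}

\begin{proof}
For $r\ge2$, apply Fact \ref{krieger} to the subshift formed by the rows $x^{\le r}$, and pull the resulting set back to a clopen set $F_r\subset X$. Fix $N\ge2$. To each $x\in\Xap$ we assign a nonempty set $s(x)\subset\Z$ whose elements are at least $N$ apart.
\begin{itemize}
\item If the orbit of $x$ meets some $F_r$ with $r\ge N$, take the least such $r$ and let $s(x)=\{i:T^ix\in F_r\}$.
\item Otherwise every $x^{\le r}$ is periodic. The least periods are unbounded, since $x$ is aperiodic. Take the least $r$ for which the least period $p$ of $x^{\le r}$ is at least $N$. Let $s(x)$ be the set of $i$ for which the word $x^{\le r}_{[i,i+p)}$ is lexicographically smallest. This is a coset of $p\Z$.
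\end{itemize}
Let $t(x)\in(\Z/N\Z)^\Z$ be the sequence which satisfies
\begin{equation}\label{counter}
t_i=0\quad\text{for }i\in s,\qquad t_i=t_{i-1}+1\quad\text{for }i\notin s,
\end{equation}
with $s=s(x)$. If $s(x)$ has a least element $i_0$, we also require $t_{i_0-1}=-1$. This determines $t(x)$. Identify subsets of $\Z$ with their indicator sequences. Then $c_N=(s,t)$ is a Borel equivariant map on $\Xap$.

Let $(x,s,t)$ lie in the closure of the graph of $c_N$. Pass to an approximating sequence along which the same case of the definition applies, and $r$ (in the first case) or $p$ (in the second) is constant or tends to infinity. We see that $s$ is the set of visits of $x$ to some $F_r$, or a coset of some $p\Z$, or has at most one element. For a given $x$ these are countably many possibilities. The relations \eqref{counter} persist in the limit, and they leave at most $N$ possibilities for $t$ given $s$. So the closure of the graph has countable fibers over $X$, and its projection to $X$ is principal. Moreover, the elements of $s$ are still at least $N$ apart, so $t$ takes all $N$ values and cannot have a period less than $N$.

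The closure $X'$ of the graph of $(c_N)_{N\ge2}$ is therefore aperiodic and principal over $X$. The graph itself provides the embedding.
\end{proof}

\subsection{The selected periodic points}

\begin{prop}\label{perprop}
Let $\pi:Y\to X$ be a symbolic extension such that $E=h^\pi\ge h+u_P$, and let $P\ne\emptyset$. There are a subshift $V$ and an $E$-bounded map $V\to X$ with an embedding of $P$, whose image is the set of all periodic points of $V$.
\end{prop}

\begin{proof}
\emph{Step 1: marking the periods.} Let $Z_*\subset\{0,1\}^\Z$ be a Sturmian subshift and $v\in Z_*$. Let $z^{(n)}$ be the periodic repetition of the word $2v_1\dots v_{n-1}$, and let $\bar Z$ be the closure of the union of the orbits of the points $z^{(n)}$. Each of these orbits is clopen in $\bar Z$. Any other point of $\bar Z$ belongs to $Z_*$, or contains a single $2$ and agrees on each side of it with a point of $Z_*$. So the other points are aperiodic, and $\bar Z$ has entropy zero.

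Let $X_1\to X$ and its embedding $\sigma$ be given by Theorem \ref{zero}. Choose one point $x$ in each orbit of $P_n$, and let $P'_n$ be the union of the orbits of the points $(z^{(n)},\sigma(x))\in\bar Z\times X_1$. Let $X'$ be the closure of $\bigcup_nP'_n$, represented with the $\bar Z$-coordinate as row $0$. The natural map $\rho:X'\to X$ is principal, and it sends $P'_n$ bijectively onto $P_n$. We are in case (P) of Subsection \ref{setting}. The sets $P'_n$ are clopen, and the complement of their union is $D_\infty$. Take the tilings and the code constructed in Section \ref{secfree}.

\smallskip
\emph{Step 2: there is room for an index.} For $\xi\in P'_n$, let $[\xi]_k$ be the set of points of $P'_n$ with the same rows $0,\dots,k$ as $\xi$. We claim:
\begin{quote}
For each $k\ge1$ and all large $n$, every $\xi\in P'_n$ has at least $\log\#[\xi]_k$ $k$-free cells in $[0,n)$.
\end{quote}
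Suppose that this fails for some $k$ and for points $\xi_j\in P'_{n_j}$ with $n_j\to\infty$. Put $C_j=[\xi_j]_k$, and let $\lambda_j$ be the uniform measure on $\bigcup_{0\le i<n_j}T^iC_j$. We may assume that $\lambda_j\to\lambda$. Then $\lambda\in\M(D_\infty)$. Put $\mu=\rho\lambda$.

The function $\varphi=\ell_k(R_k)/\#Q_k$ is continuous on $D_k$ and depends only on $\xi^{\le k}$. So the number of $k$-free cells of $\xi_j$ in $[0,n_j)$ equals $n_j\int\varphi\,d\lambda_j$. By our supposition and Lemma \ref{theta},
\begin{equation}\label{big}
\liminf_j\frac{\log\#C_j}{n_j}\ge\int\varphi\,d\lambda\ge\theta_k(\lambda)+\eps_k\ge E(\mu)-h_k(\lambda)+\eps_k .
\end{equation}

Now let $l>k$. Row $0$ has least period $n_j$, so the sets $T^iC_j$, $0\le i<n_j$, are distinguished by row $0$. Hence, under $\lambda_j$ and given $\xi^{\le k}$, the point $\xi$ is uniformly distributed on one of these sets. Revealing first the rows up to $l$ and then the point itself, we get
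\begin{equation}\label{chain}
\frac{\log\#C_j}{n_j}=\frac1{n_j}H_{\lambda_j}\bigl(\xi^{\le l}_{[0,n_j)}\,\big|\,\xi^{\le k}\bigr)+\int\frac{\log\#[\xi]_l}{n_j}\,d\lambda_j(\xi).
\end{equation}
For $m\le n_j$, the first term on the right is at most $\frac1mH_{\lambda_j}(\xi^{\le l}_{[0,m)}|\xi^{\le k})$. Let $j\to\infty$, using upper semicontinuity, and then $m\to\infty$. The upper limit of the first term is thus at most $h_l(\lambda)-h_k(\lambda)\le h(\mu)-h_k(\lambda)$.

By the uniform continuity of $\rho$, there are positive numbers $\delta_l\to0$ such that points with the same rows $0,\dots,l$ have images at distance at most $\delta_l$. Then $\rho$ maps $[\xi]_l$ injectively into $B_{\delta_l}(\rho\xi)$. So the second term in \eqref{chain} is at most $\PP_{\delta_l}(\rho\lambda_j)$, and its upper limit is at most $\widetilde\PP_{\delta_l}(\mu)$. Letting $l\to\infty$, we conclude that
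$$
\limsup_j\frac{\log\#C_j}{n_j}\le h(\mu)-h_k(\lambda)+u_P(\mu)\le E(\mu)-h_k(\lambda).
$$
This contradicts \eqref{big} and proves the claim.

\smallskip
\emph{Step 3: the subshift.} By Step 2, there are $n_0$ and integers $k(n)\ge1$ for $n\ge n_0$, tending to infinity, such that $P'_n\subset D_{k(n)}$ and the conclusion of the claim holds for $P'_n$ with $k=k(n)$.

Let $n\ge n_0$. Each orbit in $P'_n$ has exactly one point $\xi$ with $\xi^0=z^{(n)}$. For each such $\xi$, choose an $n$-periodic $u(\xi)$ which is $k(n)$-correct for $\xi$. The points of one class $[\xi]_{k(n)}$ have the same $k(n)$-free cells. By the claim, we can fill these cells so that distinct points of the class receive distinct sequences $u(\xi)$. Extend $u$ equivariantly to $P'_n$, and let
$$
V'=V_\infty\cup\bigcup_{n\ge n_0}\{(\xi,u(\xi)):\xi\in P'_n\}.
$$
The set $V'$ is invariant. It is closed, because $k(n)\to\infty$ and $k$-correctness is a closed condition on pairs $(\xi,u)$ with $\xi\in D_k$.

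The map $(\xi,u)\mapsto(\xi^0,u)$ is injective on $V'$. Indeed, $\xi^0$ tells whether $\xi$ lies in $D_\infty$ or in some $P'_n$, and in which one. In the first case Lemma \ref{vinf} applies. In the second, Lemma \ref{code}(3) recovers the class $[\xi]_{k(n)}$, and then $u$ identifies $\xi$. So $V'$ is conjugate to a subshift.

The part $V_\infty$ is aperiodic and $E$-bounded over $X$. The rest of $V'$ consists of one periodic lift of each point of $\bigcup_{n\ge n_0}P_n$, and it carries only measures of entropy zero. By the concavity of $E$, the map $V'\to X$ is $E$-bounded. Finally, let $V$ be the disjoint union of $V'$ and the finite system $\bigcup_{n<n_0}P_n$.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (3)$\implies$(1) is trivial. The implication (1)$\implies$(2) follows from the Boyle--Downarowicz theorem and Lemma \ref{lower}.

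Assume (2). By the Boyle--Downarowicz theorem, $E=h^\pi$ for some symbolic extension $\pi:Y\to X$. Multiplying $Y$ by a Sturmian subshift does not change $h^\pi$, so we may assume that $Y$ is aperiodic.

Suppose that $\Xap\ne\emptyset$. Let $X_1\to X$ be given by Theorem \ref{zero}. Its Borel embedding sends $\Xap$ to aperiodic points of $X_1$. Apply Lemma \ref{aper} to $X_1$, and then Proposition \ref{freeprop} to the resulting aperiodic system, which is principal over $X$. We obtain an aperiodic subshift $V_{\mathsf{ap}}$ and an $E$-bounded map $V_{\mathsf{ap}}\to X$. The composition of the three embeddings is a Borel embedding of $\Xap$.

If $P\ne\emptyset$, let $V_P$ be the subshift given by Proposition \ref{perprop}. Its embedding of the countable set $P$ is Borel. By Fact \ref{union}, the extension $Y\sqcup V_{\mathsf{ap}}\sqcup V_P$, with any undefined part omitted, satisfies (3).
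\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
A uniform generator with $\ell$ atoms gives a symbolic extension with an embedding. The embedding maps $\Per_n(X)$ injectively into a set of at most $\ell^n$ points. Conversely, let $\pi:Y\to X$ be a symbolic extension and let $\#\Per_n(X)\le C^n$, with $C$ a positive integer. Take $P_n=\Per_n(X)$. Then $u_P\le\log C$. The product of $Y$ with the full shift on $C$ symbols has extension entropy function $h^\pi+\log C\ge h+u_P$, so Theorem \ref{main} applies.
\end{proof}

\section{Final remarks and examples}

Let $(X,T)$ have a uniform generator, and let $P$ be the set of all periodic points. Define $\hemb(X)$ as the infimum of the topological entropies of symbolic extensions with an embedding. By Theorem \ref{main} and the variational principle,
$$
\hemb(X)=\inf\{\sup E: E\text{ is an affine superenvelope and }E\ge h+u_P\}.
$$
Let $q_n(\ell)$ be the number of points of least period $n$ in the full shift on $\ell$ symbols.

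\begin{thm}\label{card}
Let $(X,T)$ have a uniform generator, and let $\ell^*$ be the least integer $\ell$ such that
\begin{equation}\label{cond}
\log\ell>\hemb(X)\qquad\text{and}\qquad\#\Per_n(X)\le q_n(\ell)\quad\text{for all }n.
\end{equation}
Then there is a Borel uniform generator with at most $\ell^*$ atoms. Every uniform generator has at least $\ell^*$ atoms, with one possible exception: if $\hemb(X)=\log(\ell^*-1)$ and $X$ is a topological factor of the full shift on $\ell^*-1$ symbols, then the lower bound is $\ell^*-1$.
\end{thm}

\begin{proof}
Theorem \ref{main}(3) gives a symbolic extension $Y$ with a Borel embedding, such that $\htop(Y)<\log\ell^*$ and $\#\Per_n(Y)=\#\Per_n(X)\le q_n(\ell^*)$ for all $n$. By Krieger's embedding theorem \cite{Kr82}, a subshift satisfying these inequalities is conjugate to one over $\ell^*$ symbols.

Conversely, a uniform generator with $\ell$ atoms gives an extension $Y$ over $\ell$ symbols with an embedding. Hence $\#\Per_n(X)\le q_n(\ell)$ for all $n$, and $\hemb(X)\le\htop(Y)\le\log\ell$. If $\ell<\ell^*$, then both of the last inequalities are equalities. So $Y$ is the full shift, and $\ell+1$ satisfies \eqref{cond}, which gives $\ell=\ell^*-1$.
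\end{proof}

\begin{rem}
The exception occurs for the full shift itself. It cannot occur for a system without fixed points. For aperiodic systems $u_P=0$, and the optimal cardinality is $\lfloor2^{\hsex(X)}\rfloor+1$.

Theorem \ref{card} also corrects the formula in \cite[Theorem 6.5]{BD19}, as stated in the arXiv version. There the periodic points enter through $\sup_n\frac1n\log\#\Per_n(X)$. For the system of four orbits of period two, that formula gives $3$, whereas $q_2(3)=6<8$ and four atoms are needed. For the system of two fixed points it gives $3$, whereas two atoms suffice.
\end{rem}

\begin{exam}\label{exDL}
Dranishnikov and Levin \cite[Theorem B with $k=1$]{DL} constructed an aperiodic isometry of a compact metric space $X$ such that every continuous real function on $X$ is constant along some orbit. An isometry has entropy zero and is asymptotically $h$-expansive, so it has a symbolic extension of entropy zero \cite{BFF02}. By our results, $X$ has such an extension with a Borel embedding, and it has a Borel uniform generator with two atoms.

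On the other hand, $X$ has no isomorphic zero-dimensional extension. (For the relation between such extensions and small boundaries, see \cite[Section 9]{Gu}.) Suppose that $\rho:X'\to X$ is one. Then $X'$ is aperiodic, so it has a clopen set $F$ whose return times are $2$ or $3$. Thus $\frac13\le\lambda(F)\le\frac12$ for all $\lambda\in\M(X')$. The quantity
$$
\Delta(f,\lambda)=\int|f\circ\rho-\mathbf 1_F|\,d\lambda
$$
is convex and continuous in $f\in C(X)$, and affine and continuous in $\lambda$. Since $\rho$ is isomorphic, $\inf_f\Delta(f,\lambda)=0$ for each $\lambda$. By the minimax theorem, a single $f$ satisfies $\Delta(f,\lambda)<\frac13$ for all $\lambda$. But $f$ equals a constant $c$ on some orbit closure. For $\lambda$ supported above that orbit closure,
$$
\Delta(f,\lambda)=\lambda(F)|c-1|+(1-\lambda(F))|c|\ge\tfrac13,
$$
a contradiction.

So this system is outside the scope of \cite{BD19}. It also shows that Theorem \ref{main} cannot include the estimate of \cite[Theorem 3.1]{BD19}, which bounds the $\bar d$-diameter of $\pi^{-1}(\mu)$ by $E(\mu)-h(\mu)$. For $E=h$ that estimate would make the extension isomorphic.
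\end{exam}

Two cases are not settled here. Theorem \ref{card} does not decide between $\ell^*-1$ and $\ell^*$ in its exceptional case, and we do not treat non-free actions of groups other than $\Z$.

We close with smooth dynamics, where the set of periodic points may have positive dimension and the small boundary property then fails. Luo and Yang \cite[Theorem A]{LY} proved that every $C^{1,\alpha}$ map of a compact Riemannian manifold has a symbolic extension with $h^\pi=h+\frac1\alpha\lambda^+$, where $\lambda^+(\mu)$ is the integrated sum of the positive Lyapunov exponents. A $C^\infty$ map has one with $h^\pi=h$, by \cite{Buz97,BFF02}. Theorem \ref{main} with $P=\emptyset$ now gives the following, in every dimension and with no assumption on periodic points.

\begin{cor}
Every $C^{1,\alpha}$ diffeomorphism of a compact Riemannian manifold, $0<\alpha\le1$, has a symbolic extension with a Borel embedding of all aperiodic points and with $h^\pi=h+\frac1\alpha\lambda^+$. For a $C^\infty$ diffeomorphism one can take $h^\pi=h$.
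\end{cor}

\end{document}
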